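\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\pa}{\partial}
\newcommand{\sH}{\mathsf H}
\newcommand{\sD}{\mathsf D}
\newcommand{\sC}{\mathsf C}
\newcommand{\sP}{\mathsf P}
\newcommand{\sK}{\mathsf K}
\newcommand{\g}{\mathfrak g}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\Ric}{\mathrm{Ric}}

\begin{document}

\centerline{\bf ON GENUINE AGING AND HOLOGRAPHY}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The known holographic metrics with aging symmetry have, locally, the full Schr\"odinger symmetry, and it has been an open problem to find one that does not. In this article we solve that problem. First we show that no such Lorentzian metric exists in the usual $d+3$ bulk dimensions, however the generators are realized. Then we add one circle and give a real metric that obeys the null energy condition and whose isometry algebra is exactly the aging algebra. Its two- and three-point functions, computed to first order in a deformation parameter, are not dressed Schr\"odinger correlators. We also give a vacuum solution in $d+5$ dimensions. Finally we prove that, on any compact internal manifold, the null energy condition allows only the mechanism of our first example: a dilatation twisted by an internal isometry. The same proof shows that Poincar\'e and scale invariance imply conformal invariance for smooth compactifications that obey the null energy condition, with any number of internal dimensions.
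\end{abstract}

\section{Outline of the Article}

Aging systems are scale invariant but not invariant under time translations. Whether a bulk metric can have this symmetry, without a hidden time translation, is the question left open in Section 4 of Gray, Minic and Pleimling \cite{gmp}. In section 2 we recall what is known and state our results. In section 3 we collect the geometric tools. Section 4 contains the no-go theorem in $d+3$ dimensions. In section 5 we construct two geometries that avoid it, and in section 6 we compute correlation functions in the first of them. In section 7 we treat general compact internal spaces. We conclude in section 8 with the scope of these results.

\section{From Fake Aging to Genuine Aging}

The Schr\"odinger algebra $Schr_d$ is spanned by the rotations $M_{ij}$ and by $H,P_i,K_i,N,D,C$. Apart from the commutators with rotations, the non-zero ones are
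\begin{equation}\label{alg}
\begin{gathered}
{}[P_i,K_j]=\delta_{ij}N,\quad [D,P_i]=-P_i,\quad [D,K_i]=K_i,\quad [D,C]=2C,\quad [C,P_i]=-K_i,\\
[D,H]=-2H,\quad [H,K_i]=P_i,\quad [H,C]=D .
\end{gathered}
\end{equation}
The aging algebra $Age_d$ is the subalgebra without $H$ \cite{hp}. On the Schr\"odinger space-time of Refs.~\cite{son,bm} its generators are the rotations and
\begin{equation}\label{gens}
\begin{gathered}
P_i=\pa_i,\qquad K_i=t\pa_i+x_i\pa_\xi,\qquad N=\pa_\xi,\qquad D=2t\pa_t+x^i\pa_i+z\pa_z,\\
C=t^2\pa_t+tx^i\pa_i+tz\pa_z+\tfrac12(\vec x^{\,2}+z^2)\pa_\xi .
\end{gathered}
\end{equation}

The aging metric of Ref.~\cite{jlmp} is locally Schr\"odinger. Its correlators are Schr\"odinger correlators multiplied, or ``dressed'', by a function of each time. Ref.~\cite{mvw} called this fake aging and showed that a general $Age_d$ three-point function also depends on a cross ratio of times. It then found that a hidden $H$ is present for every four-dimensional metric in which $P$, $K$ and $N$ keep the form \eqref{gens}. Refs.~\cite{mvw,gmp} asked whether a different realization of $K$ would give a true aging metric. Related enhancement results, within fixed ans\"atze, are in Refs.~\cite{nak1,nak2}. Ref.~\cite{nak2} remarks that higher-dimensional embeddings might behave differently.

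We call an $Age_d$-invariant metric \emph{fake} if it has Killing vectors $H$ and $D'$ which, together with the given $C,P_i,K_i,N$, obey \eqref{alg} with $D'$ in place of $D$. Otherwise we call it \emph{genuine}. All metrics are real, smooth and of signature $(-,+,\dots,+)$, and $d\ge1$. The null energy condition (NEC) is $\Ric(k,k)\ge0$ for all null $k$. We prove three statements.

\medskip
(A) {\it A metric in $d+3$ dimensions whose Killing algebra contains $Age_d$, in any realization, is locally fake on an open dense set.}

\medskip
(B) {\it In $d+4$ dimensions, with $t,z>0$ and $\theta\sim\theta+2\pi$, the metric
\begin{equation}\label{spiralage}
g=\frac{dz^2+d\vec x^{\,2}-2\,dt\,d\xi}{z^2}
-\Big[\beta^2+\epsilon\cos\Big(\theta-\kappa\ln\frac zt\Big)\Big]\frac{dt^2}{z^4}+L^2d\theta^2
\end{equation}
obeys the NEC and has Killing algebra exactly $Age_d$ on every connected open set, provided that}
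\begin{equation}\label{range}
\kappa\ne0,\qquad 0<|\epsilon\varpi|<2(d+4)\beta^2,\qquad \varpi\equiv(2+i\kappa)(d+4+i\kappa)-L^{-2}.
\end{equation}

(C) {\it Let $Age_d$ act as in \eqref{gens} on the product of the $(d+3)$-dimensional space with a compact connected manifold $X$ without boundary. Every invariant metric that obeys the NEC is a null deformation of a warped product of $AdS_{d+3}$ with $X$. The dilatation differs from the $AdS$ dilatation by a Killing vector $Y$ of $X$. The metric is genuine if and only if $Y$ fails to preserve the deformation.}

\medskip
The precise form of (C) is given in \eqref{warped} and \eqref{Ycond}.

The relativistic case of (C) has its own history. Nakayama conjectured that scale invariant compactifications of string and M-theory are conformal. He proved this in supergravity under a gauge condition on the mixed radial-internal components of the metric, and left open how to remove it \cite{nak3}. Chawla and Flory derived conformal invariance from the NEC when there is one compact extra dimension \cite{cf}. Our argument needs no gauge condition and applies in any dimension.

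\section{Metrics with Aging Symmetry}

\subsection{The Aging Algebra in a Stationary Frame}

The Schr\"odinger algebra has a symmetry that exchanges $H$ and $C$. Its relevance here was noted in Ref.~\cite{nak2}. The generators
\begin{equation}
\sH=C,\qquad \sD=-D,\qquad \sP_i=K_i,\qquad \sK_i=-P_i,\qquad \sC=H
\end{equation}
again obey \eqref{alg}. Thus $Age_d$ is the algebra $\g$ spanned by $\sH,\sD,\sP_i,\sK_i,N,M_{ij}$, and the missing generator is $\sC$. In the coordinates
\begin{equation}\label{inv}
s=-\frac1t,\qquad \vec y=\frac{\vec x}{t},\qquad r=\frac zt,\qquad \zeta=\xi-\frac{\vec x^{\,2}+z^2}{2t},
\end{equation}
which we call the stationary frame, the vector fields \eqref{gens} become
\begin{equation}\label{stat}
\sH=\pa_s,\quad \sP_i=\pa_{y^i},\quad \sK_i=s\pa_{y^i}+y_i\pa_\zeta,\quad N=\pa_\zeta,\quad \sD=2s\pa_s+y^i\pa_{y^i}+V,
\end{equation}
with $V=r\pa_r$. Direct substitution also gives
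\begin{equation}\label{inv2}
\frac{dr^2+d\vec y^{\,2}-2\,ds\,d\zeta}{r^2}=\frac{dz^2+d\vec x^{\,2}-2\,dt\,d\xi}{z^2},\qquad
\tau\equiv\frac{ds}{r^2}=\frac{dt}{z^2}.
\end{equation}
Throughout, $ds^2$ means the square of the one-form $ds$.

\subsection{Invariant Metrics and Their Curvature}

We allow an internal manifold $X$, possibly a point. The transverse space is $\Sigma=\mathbb R\times X$, with coordinate $\rho$ on the first factor and $V=\pa_\rho$. We put
\[
n=d+2,\qquad m=\dim\Sigma,\qquad p=n+m-2 .
\]

Invariance under $\sH,\sP_i,N$ makes the metric components functions on $\Sigma$. Invariance under $\sK_i$ then says that the map $\pa_s\mapsto\pa_{y^i}$, $\pa_{y^j}\mapsto\delta_{ij}\pa_\zeta$, which vanishes on $\pa_\zeta$ and on $T\Sigma$, is antisymmetric. The only components with a $y$ or $\zeta$ index that survive are $g_{y^iy^j}=-\delta_{ij}g_{s\zeta}$. Hence
\begin{equation}\label{general}
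g=\frac1{u^2}\Big[d\vec y^{\,2}-2\,ds\,(d\zeta+a)-F\,ds^2+h\Big].
\end{equation}
Here $u>0$ and $F$ are functions on $\Sigma$, $a$ is a one-form on $\Sigma$, and $h$ is a Riemannian metric on $\Sigma$. Invariance under $\sD$ means
\begin{equation}\label{homog}
\cL_Vh=2h,\qquad Vu=u,\qquad \cL_Va=0,\qquad VF=-2F .
\end{equation}

Let $\nabla$ and $\Delta$ be the connection and Laplacian of $h$. Write $f=da$ and $\Delta_u=u^p\nabla^Au^{-p}\nabla_A$. The bracket in \eqref{general} is a Brinkmann metric, whose Ricci tensor has the standard form
\[
\Ric_h+\nabla^Af_{AB}\,dx^Bds+\big(\tfrac12\Delta F+\tfrac14f_{AB}f^{AB}\big)ds^2,
\]
where $x^B$ are coordinates on $\Sigma$. Rescaling by $u^{-2}$ gives
\begin{equation}\label{ricci}
\Ric=\big(u\Delta u-(p+1)|\nabla u|^2\big)\,g+Q+J\,ds+E\,ds^2,
\end{equation}
where
\begin{equation}\label{QJE}
Q=\Ric_h+\frac pu\nabla\nabla u,\qquad J_B=u^p\nabla^A(u^{-p}f_{AB}),\qquad E=\tfrac12\Delta_uF+\tfrac14f_{AB}f^{AB}.
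\end{equation}
Null vectors with a non-zero $\pa_s$ component are dense in the light cone, and their component along $\Sigma$ is arbitrary. So the NEC is
\begin{equation}\label{nec}
Q(e,e)+J(e)+E\ge0\qquad\text{for all }e\in T\Sigma .
\end{equation}
In particular it implies $Q\ge0$.

\subsection{When the Missing Generator Returns}\label{sec:crit}

Suppose that \eqref{general} is fake, with extra Killing vectors $\sD'$ and $\sC$. A vector field that commutes with $\sH,\sP_i,\sK_i,N$ is the sum of a vector field on $\Sigma$ and a function on $\Sigma$ times $\pa_\zeta$. The commutation relations therefore give
\begin{equation}\label{DC}
\sD'=2s\pa_s+y^i\pa_{y^i}+V'+v\,\pa_\zeta,\qquad
\sC=s\sD'-s^2\pa_s+\tfrac12\vec y^{\,2}\pa_\zeta+U+c\,\pa_\zeta,
\end{equation}
where $V',U,v,c$ live on $\Sigma$ and $[V',U]=2U$. The Killing equation for $\sD'$ reads
\begin{equation}\label{critV}
\cL_{V'}h=2h,\qquad V'u=u,\qquad V'F=-2F,
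\end{equation}
together with $\cL_{V'}a+dv=0$. Using these relations we find $\sC u=su+Uu$ and, for $\hat g=u^2g$,
\begin{equation}\label{LC}
\cL_\sC\hat g=2s\hat g+\cL_Uh+2\,ds\,\big(h(V',\cdot)-\cL_Ua-dc\big)-\big(2a(V')+2v+UF\big)ds^2 .
\end{equation}
The $yy$ and $\Sigma\Sigma$ components of the Killing equation for $\sC$ show that
\begin{equation}\label{critU}
Uu=0,\qquad \cL_Uh=0,\qquad\text{in addition to}\qquad [V',U]=2U .
\end{equation}
If $U=0$, the remaining components give $V'=\nabla c$ and $v=-a(V')$. Since $\cL_{V'}a+dv=0$, this implies
\begin{equation}\label{crit0}
V'\text{ is a gradient},\qquad \iota_{V'}f=0 .
\end{equation}

Conversely, let $V'$ obey \eqref{critV} and \eqref{crit0}. Then $\nabla V'$ is the identity. With $U=0$, $v=-a(V')$ and $c=\frac12|V'|^2$, the fields \eqref{DC} are Killing vectors and obey \eqref{alg}. So the metric is fake.

\section{Aging in $d+3$ Dimensions}

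We now prove (A), with no assumption on the form of the generators. Let $\g$ act faithfully by Killing vectors on a connected Lorentzian manifold of dimension $d+3$.

Let $\g_x$ be the subalgebra that vanishes at a point $x$. A Killing vector is fixed by its value and first derivative at a point. So $\g_x$ embeds in $so(1,d+2)$, and it acts on the subspace $\g/\g_x$ of the tangent space by the commutator. We use two facts that follow from the normal forms of Lorentz generators.

1) A non-zero nilpotent element of $so(1,d+2)$ is a null rotation. It has rank two and its square is not zero.

2) The eigenvalues of any element are imaginary, apart from at most one simple real pair $\pm\lambda$. Its eigenvalues in the adjoint representation then have real parts $0$ or $\pm\lambda$.

We choose $x$ in the open set where $N$ and $\sP_1$ are linearly independent. This set is dense. Indeed, if $\sP_1=\phi N$ on an open set, the Killing equation makes $\phi$ locally constant, which contradicts faithfulness.

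Let $\mathfrak h$ be the Heisenberg ideal spanned by $\sP_i,\sK_i,N$. Since $N\notin\g_x$, the subalgebra $\g_x\cap\mathfrak h$ is abelian. It projects one-to-one onto an isotropic subspace $\Lambda$ of the symplectic space $\mathfrak h/\mathbb RN$. Thus
\begin{equation}
\dim\Lambda\le d,\qquad \sP_1\notin\Lambda .
\end{equation}

\subsection{No Dilatation in the Isotropy}

Suppose that $Z\in\g_x$ contains $\sD$ with coefficient one. On $\mathfrak h/\mathbb RN$ the eigenvalues of $\mathrm{ad}\,Z$ have real parts $\pm1$. The corresponding generalized eigenspaces in $\mathfrak h$ have total dimension $2d$, so they do not all lie in $\g_x$. Hence $\lambda=1$ in fact 2.

On $\g/\mathfrak h$, and therefore on $\g$, the map $\mathrm{ad}\,Z$ also has the eigenvalue $-2$. If the eigenvector is outside $\g_x$, then $-2$ is an eigenvalue on the tangent space. If it is inside $\g_x$, then $-2$ is an eigenvalue in the adjoint representation of $so(1,d+2)$. Both cases contradict fact 2.

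So the image $\mathfrak q$ of $\g_x$ in $\g/\mathfrak h$ lies in $\mathbb R\sH\oplus so(d)$. It preserves $\Lambda$. Since $\dim\g=2d+3+\dim so(d)$ and the orbit has dimension at most $d+3$,
\begin{equation}\label{count}
\dim\Lambda+\dim\mathfrak q\ge d+\dim so(d).
\end{equation}

\subsection{No Time Translation in the Isotropy}

Suppose that an element of $\mathfrak q$ contains $\sH$ with coefficient one. Then $\sH$ is the nilpotent part of its Jordan decomposition on $\mathfrak h/\mathbb RN$, so $\sH$ preserves $\Lambda$. For $e=k^i\sK_i+l^i\sP_i\in\Lambda$, the symplectic product of $[\sH,e]$ with $e$ is $|k|^2$. It must vanish, so $\Lambda$ lies in the span of the $\sP_i$. It is a proper subspace of that span, because $\sP_1\notin\Lambda$.

Now \eqref{count} forces $\dim\Lambda=d-1$ and $\mathfrak q=\mathbb R\sH\oplus so(d)$. A proper rotation-invariant subspace of $\mathbb R^d$ is zero, so $d=1$. Then $\g_x$ is spanned by one element $Z=\sH+k\sK+l\sP+cN$, which acts on the four-dimensional tangent space by
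\begin{equation}
\sD\mapsto-3k\sK-l\sP-2cN,\qquad \sK\mapsto\sP+lN,\qquad \sP\mapsto-kN,\qquad N\mapsto0 .
\end{equation}
This map is nilpotent and non-zero. It has rank three if $k\neq0$, and its square vanishes if $k=0$. Both cases contradict fact 1.

\subsection{The Remaining Case}

We are left with $\mathfrak q\subset so(d)$. By \eqref{count}, $\mathfrak q=so(d)$ and $\dim\Lambda=d$, and the orbit of $x$ is open.

The intersection of $\Lambda$ with the span of the $\sP_i$ is proper and rotation invariant, so it is zero. Thus $\Lambda$ is spanned by vectors $\sK_i+S_{ij}\sP_j$. The matrix $S$ is symmetric because $\Lambda$ is isotropic. It also commutes with rotations, so it is a multiple of the identity. Conjugating by the flows of $\sH$ and $\sP_i$, we can therefore arrange that $\g_x\cap\mathfrak h$ is spanned by the $\sK_i$.

The other elements of $\g_x$ normalize this span, so they can be taken to be $M_{ij}+c_{ij}N$. Since $N\notin\g_x$, these obey the same commutation relations as the $M_{ij}$, and we rename them $M_{ij}$.

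Now $\g_x$ is the isotropy algebra of \eqref{stat} at $s=0$, $\vec y=0$. A transitive action is determined locally by its isotropy algebra, and the conjugations above only move the base point. So there are coordinates near $x$ in which the generators are \eqref{stat} with $\dim\Sigma=1$. The metric is then \eqref{general}. In one dimension $f=0$ and $V$ is a gradient, so the metric is fake by section \ref{sec:crit}. This proves (A).

\section{Geometric Realizations of Genuine Aging}

\subsection{A Spiral Geometry with a Compact Circle}

By \eqref{inv2}, the metric \eqref{spiralage} has the form \eqref{general} with $a=0$ and
\begin{equation}\label{spiral}
u=r,\qquad h=dr^2+L^2r^2d\theta^2,\qquad F=\frac{\beta^2+\epsilon\cos\psi}{r^2},\qquad \psi\equiv\theta-\kappa\ln r .
\end{equation}
The conditions \eqref{homog} hold for $V=r\pa_r+\kappa\pa_\theta$, which is $\pa_\rho$ in the coordinates $(\rho=\ln r,\psi)$. So the metric is $Age_d$ invariant. In the coordinates of \eqref{spiralage} the generators are \eqref{gens}, except that $D$ acquires the term $-\kappa\pa_\theta$.

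Here $h$ is flat, $p=d+2$, and $\Delta_u=r^{d+1}\pa_rr^{-d-1}\pa_r+(Lr)^{-2}\pa_\theta^2$. Equation \eqref{ricci} gives
\begin{equation}\label{spiralricci}
\Ric+(d+2)g=(d+2)L^2d\theta^2+\mu(\psi)\,\tau^2,\qquad
\mu=(d+4)\beta^2+\frac\epsilon2\,\mathrm{Re}\big(\varpi e^{i\psi}\big).
\end{equation}
In the range \eqref{range} the function $\mu$ is positive, so the NEC holds. It is also non-constant. The range is non-empty for all $\beta,\kappa\neq0$, because $\mathrm{Im}\,\varpi=(d+6)\kappa$.

Equation \eqref{spiralricci} is the Einstein equation with a negative cosmological constant and two sources. One is a massless periodic scalar $\chi=\sqrt{d+2}\,L\theta$, which obeys $\Box\chi=0$. The other is null dust of positive density $\mu$. The dust moves along the null Killing vector $N$, and it is conserved because $N\mu=0$.

It remains to show that there are no further isometries. Let $Z$ be a Killing vector on a connected open set. It preserves the tensor \eqref{spiralricci} and its matrix square. Since $\tau$ is null and orthogonal to $d\theta$, that square is $(d+2)^2L^2d\theta^2$. So $Z$ preserves $d\theta$, and therefore also $\sqrt\mu\,\tau$. Next,
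\begin{equation}
d(\sqrt\mu\,\tau)=b\wedge\sqrt\mu\,\tau,\qquad b=\frac{\mu'}{2\mu}\,d\psi-2\,d\ln r .
\end{equation}
Thus $Z$ preserves $b$ up to a multiple of $\tau$, and it preserves the scalar $g^{-1}(b,d\theta)=\mu'/(2L^2\mu)$. This is a non-constant analytic function of $\psi$, so $Z\psi=0$. As $\kappa\ne0$, it follows that $Z$ preserves each of $\tau$, $d\theta$ and $d\ln r$.

We can now count. The value of $Z$ at a point lies in the kernel of $d\psi$, which has dimension $d+3$. If $Z$ vanishes at that point, its derivative fixes two spacelike covectors and a null covector, all mutually orthogonal. It therefore lies in $so(d)\ltimes\mathbb R^d$. The Killing algebra thus has dimension at most $2d+3+\dim so(d)=\dim Age_d$. This proves (B).

\subsection{A Vacuum Geometry}

If the internal space may be non-compact, no matter is needed. We use a wave of the gyraton type \cite{fz}. Let $\Sigma$ be the half-space $r>0$ with coordinates $(r,w_1,w_2)$, and take
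\begin{equation}\label{vac}
\begin{gathered}
u=r,\qquad h=dr^2+dw_1^2+dw_2^2,\qquad a=\alpha\,dw_2,\qquad F=-\tfrac12\alpha^2,\\
\alpha=\alpha_0\,r^{d+4}\,(r^2+w_1^2)^{-(d+5)/2},\qquad \alpha_0\ne0 .
\end{gathered}
\end{equation}
The function $\alpha$ has degree $-1$, so \eqref{homog} holds for the Euler field $V=r\pa_r+w_1\pa_{w_1}+w_2\pa_{w_2}$.

Now $p=d+3$ and $Q=0$. For any $\phi(r,w_1)$,
\[
\Delta_u(r^{p+1}\phi)=r^{p+1}\Big(\pa_r^2+\frac{p+2}r\pa_r+\pa_{w_1}^2\Big)\phi .
\]
The operator in brackets is the axially symmetric Laplacian in $p+4$ dimensions, which annihilates $(r^2+w_1^2)^{-(p+2)/2}$. So $\Delta_u\alpha=0$, and
\[
J=(\Delta_u\alpha)\,dw_2=0,\qquad E=-\tfrac14\Delta_u(\alpha^2)+\tfrac12|\nabla\alpha|^2=0 .
\]
Hence $\Ric=-(d+4)g$.

Suppose that this metric were fake on some open set. By \eqref{critV} and \eqref{critU}, both $V'-V$ and $U$ generate Euclidean motions of the $w$ plane. On these motions the eigenvalues of $\mathrm{ad}\,V'$ have real parts $0$ and $-1$, so $U=0$. By \eqref{crit0}, $V'$ is then the Euler field centered at some point $(0,c_1,c_2)$, and $\iota_{V'}f=0$. But
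\begin{equation}
\iota_{V'}f=(V'\alpha)\,dw_2-(w_2-c_2)\,d\alpha
\end{equation}
vanishes on no open set.

{\it Thus \eqref{vac} is a genuine aging solution of the vacuum Einstein equations with negative cosmological constant in $d+5$ dimensions.} The deformation dies off as $r\to0$, except at a defect located at $w_1=0$. For $d=2$, the Freund--Rubin product with $S^4$ \cite{fr} is a solution of eleven-dimensional supergravity.

\section{Correlation Functions}

We now probe the geometry \eqref{spiralage} with a free complex scalar $\Phi$ of mass $m_0\ge0$. We work to first order in $\epsilon$.

\subsection{Solutions in the Stationary Frame}

For $\cM>0$ we write
\[
\Phi=e^{-i\cM\zeta-i\omega s+i\vec k\cdot\vec y}\;r^{1+d/2}\sum_\ell\phi_\ell(r)\,e^{i\ell\theta}.
\]
The wave equation becomes
\begin{equation}\label{modes}
\big[(r\pa_r)^2-q^2r^2-\nu_\ell^2\big]\phi_\ell=\frac{\epsilon\cM^2}2\big(r^{-i\kappa}\phi_{\ell-1}+r^{i\kappa}\phi_{\ell+1}\big),
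\end{equation}
where
\[
q^2=\vec k^2-2\cM\omega,\qquad \nu_\ell^2=(1+d/2)^2+m_0^2+\cM^2\beta^2+\ell^2/L^2 .
\]
We take $\nu_0$ and $\nu_1$ to be non-integer. We also take $\mathrm{Im}\,\omega>0$ and $\mathrm{Re}\,q>0$, and require decay at large $r$. This is the $i0$ rule of the real-time calculation in Ref.~\cite{lh}. The source of the dual operator $\cO_\ell$ is the coefficient of $r^{-\nu_\ell}$ in $\phi_\ell$. Its response is $2\nu_\ell$ times the coefficient of $r^{\nu_\ell}$.

At $\epsilon=0$ the solution with unit source, and its response, are
\begin{equation}
B_\ell(r)=\frac2{\Gamma(\nu_\ell)}\Big(\frac q2\Big)^{\nu_\ell}K_{\nu_\ell}(qr),\qquad
G_{\ell\ell}=2\nu_\ell\frac{\Gamma(-\nu_\ell)}{\Gamma(\nu_\ell)}\Big(\frac q2\Big)^{2\nu_\ell}.
\end{equation}
These diagonal functions are not corrected at first order.

A unit source for $\cO_0$ also drives $\phi_1$. By \eqref{modes},
\begin{equation}\label{wronsk}
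B_1\,r\pa_r\phi_1-\phi_1\,r\pa_rB_1=-\frac{\epsilon\cM^2}2\int_r^\infty\frac{dr'}{r'}\,r'^{\,-i\kappa}B_0B_1 .
\end{equation}
At small $r$, the function $\phi_1$ is the sum of a homogeneous solution starting at $r^{\nu_1}$ and a driven series whose terms all carry the factor $r^{-i\kappa}$. Since $\kappa\ne0$, this split is unambiguous. The $r$-independent term on the left of \eqref{wronsk} is therefore the response $G_{10}$. On the right it is given by the Mellin transform of $B_0B_1$, continued to $-i\kappa$. We use the formula (Ref.~\cite{gr}, 6.576.4)
\[
\int_0^\infty dr\,r^{\sigma-1}K_\nu(r)K_{\nu'}(r)=\frac{2^{\sigma-3}}{\Gamma(\sigma)}\prod_{\pm,\pm}\Gamma\Big(\frac{\sigma\pm\nu\pm\nu'}2\Big),\qquad \mathrm{Re}\,\sigma>\nu+\nu',
\]
whose continuation has poles only at real $\sigma$. The result is
\begin{equation}\label{G10}
G_{10}=-\frac{\epsilon\cM^2}{4}\,\frac{\prod_{\pm,\pm}\Gamma\big(\frac{-i\kappa\pm\nu_0\pm\nu_1}2\big)}{\Gamma(\nu_0)\Gamma(\nu_1)\Gamma(-i\kappa)}\Big(\frac q2\Big)^{\nu_0+\nu_1+i\kappa}.
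\end{equation}
This is non-zero for every real $\kappa\ne0$. As a check, it vanishes for generic $\nu_0,\nu_1$ as $\kappa\to0$, where the Schr\"odinger symmetry returns.

\subsection{Aging Correlators}

The Fourier transform of $(q/2)^{2\nu}$ is
\[
\frac{(\cM/2i)^{\nu+d/2}}{\pi^{d/2}\,\Gamma(-\nu)}\;\Theta(s)\,s^{-1-\nu-d/2}\,e^{i\cM\vec y^{\,2}/2s},
\]
where $\Theta$ is the step function. Let $\Delta_\ell=1+d/2+\nu_\ell$. To return to the aging frame, we read off sources and responses as coefficients of $e^{-i\cM\xi}$ times powers of $z$. By \eqref{inv}, and with the Jacobian $t^{-d-2}$ of the source integral, this multiplies $G_{\ell\ell'}$ by
\[
t_1^{-\Delta_\ell}\,t_2^{-\Delta_{\ell'}}\exp\Big(\frac{i\cM\vec x_1^{\,2}}{2t_1}-\frac{i\cM\vec x_2^{\,2}}{2t_2}\Big).
\]
With $t_{12}=t_1-t_2$ and $\mathcal E_{12}=\Theta(t_{12})\exp(i\cM\vec x_{12}^{\,2}/2t_{12})$, the aging correlators are
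\begin{align}
R_{\ell\ell}(1,2)&=c_\ell\;t_{12}^{-\Delta_\ell}\,\mathcal E_{12},\label{Rll}\\
R_{10}(1,2)&=c_{10}\Big(\frac{t_2}{t_1}\Big)^{\frac{\Delta_1-\Delta_0}2}\Big(\frac{t_1t_2}{t_{12}}\Big)^{\frac{i\kappa}2}\,t_{12}^{-\frac{\Delta_0+\Delta_1}2}\,\mathcal E_{12}.\label{R10}
\end{align}
The constants are $c_\ell=2\nu_\ell\,\pi^{-d/2}(\cM/2i)^{\Delta_\ell-1}/\Gamma(\nu_\ell)$ and
\begin{equation}
c_{10}=-\frac{\epsilon\cM^2}{4\pi^{d/2}}\Big(\frac{\cM}{2i}\Big)^{\frac{\Delta_0+\Delta_1+i\kappa}2-1}
\frac{\Gamma\big(\frac{\nu_0+\nu_1-i\kappa}2\big)\Gamma\big(\frac{\nu_0-\nu_1-i\kappa}2\big)\Gamma\big(\frac{\nu_1-\nu_0-i\kappa}2\big)}{\Gamma(\nu_0)\Gamma(\nu_1)\Gamma(-i\kappa)}\ne0 .
\end{equation}

Equation \eqref{R10} has the form allowed by $Age_d$ \cite{hp}, with complex exponents. Its modulus contains a real power of $t_1/t_2$ although the metric is real. In Ref.~\cite{jlmp} such a power required a complex metric.

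Dressing the operators by functions of time cannot change the power of $t_{12}$ as $t_{12}\to0$. So if $\cO_0$ and $\cO_1$ were dressed Schr\"odinger primaries, \eqref{Rll} would give them the distinct dimensions $\Delta_0$ and $\Delta_1$. The Schr\"odinger selection rule would then force $R_{10}=0$. {\it Hence no dressing turns \eqref{Rll} and \eqref{R10} into Schr\"odinger correlators.} An admixture of descendants of $\cO_0$ in $\cO_1$ cannot account for \eqref{R10} either, since it would give a real power of $t_{12}$.

\subsection{The 3-Point Function}

Consider the double-trace operator $(\cO_0^\dagger)^2$. Since $\Phi$ is free, Wick's theorem gives
\[
\langle\cO_1(1)\,\cO_0(2)\,(\cO_0^\dagger)^2(3)\rangle=2R_{10}(1,3)\,R_{00}(2,3).
\]
For $t_1>t_2>t_3>0$, and with $\gamma=(\Delta_1+i\kappa-\Delta_0)/2$, this equals
\begin{equation}\label{three}
2c_{10}c_0\;t_1^{i\kappa}\,
\Big[t_{12}^{-\gamma}\,t_{13}^{-\Delta_0-\gamma}\,t_{23}^{-\Delta_0+\gamma}\,\mathcal E_{13}\mathcal E_{23}\Big]
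\Big(\frac\eta{1-\eta}\Big)^{\gamma},\qquad
\eta=\frac{t_3(t_2-t_1)}{t_2(t_3-t_1)} .
\end{equation}
We used $\eta/(1-\eta)=t_3t_{12}/(t_1t_{23})$. The square bracket is a Schr\"odinger three-point function with weights $(\Delta_1+i\kappa,\Delta_0,2\Delta_0)$, and $t_1^{i\kappa}$ is a dressing. The last factor depends on the cross ratio $\eta$, which Ref.~\cite{mvw} identified as the signature of genuine aging. It does not factor into functions of single times.

\section{The Null Energy Condition and Compact Internal Spaces}

We now prove (C). Let $X$ be compact, connected and without boundary. In the first two subsections we use only $Q\ge0$ and the conditions \eqref{homog} on $h$ and $u$.

The tensor $Q$ is a Bakry--\'Emery tensor of negative effective dimension, of the kind studied in Refs.~\cite{wylie,ddmt}. Our argument is modeled on the barrier proof of the Cheeger--Gromoll splitting theorem \cite{eh}, with scale invariance in place of the existence of a line. The idea is to replace the arbitrary radial coordinate $\rho$ by a distance function, and to prove that this function is smooth.

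\subsection{The Distance to the Boundary}

The slice at fixed $\rho$ has $h$-diameter $O(e^\rho)$, and the flow lines of $V$ reach $\rho=-\infty$ from it within a length $O(e^\rho)$. Also $|\nabla e^\rho|$ is $V$-invariant and hence bounded. So the metric completion of $(\Sigma,h)$ adds a single point $o$ at $\rho=-\infty$, and its closed balls are compact.

In this section $r$ denotes the distance from $o$. This function is continuous and homogeneous of degree one under $V$. By homogeneity and compactness, $u/r$, $r/u$, $|\nabla u|$ and $u^2|Q|$ are bounded.

Fix $x\in\Sigma$ and write $r_0=r(x)$, $u_0=u(x)$. There is a minimizing geodesic from $o$ to $x$. We parametrize it by $r$, denote its unit tangent by $T$, and use a prime for $d/dr$. For small $\delta>0$, let $\chi_\delta(r)$ rise smoothly from $0$ at $r=\delta$ to $1$ at $r=2\delta$, with $|\chi_\delta'|\le2/\delta$. Put $\varphi=\chi_\delta u/u_0$.

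Given a small $e\in T_x\Sigma$, parallel transport it along the geodesic, and displace the geodesic by the exponential map of $\varphi e$. The displaced curve joins $o$ to $\exp_xe$. Call its length $\bar r(\exp_xe)$. Then $\bar r$ is smooth near $x$, and
\[
\bar r\ge r,\qquad \bar r(x)=r_0,\qquad \nabla\bar r(x)=T .
\]
The second variation of length gives
\begin{equation}
\Delta\bar r(x)=\int_\delta^{r_0}\big[(m-1)\varphi'^2-\Ric_h(T,T)\,\varphi^2\big]\,dr .
\end{equation}
We substitute $\Ric_h(T,T)=Q(T,T)-p\,u''/u$ and integrate the term $uu''$ by parts. Terms that contain $\chi_\delta'$ are $O(\delta)$. The boundary term is $p\,u'(r_0)/u_0$, and it cancels against the first-order part of $\Delta_u$. Since $p-(m-1)=n-1$, we obtain
\begin{equation}\label{key}
\Delta_u\bar r(x)=-\frac1{u_0^2}\int_0^{r_0}\big[(n-1)\,u'^2+u^2Q(T,T)\big]\,dr+O(\delta).
\end{equation}

Now $u$ vanishes at $o$, so the Cauchy--Schwarz inequality gives $\int u'^2dr\ge u_0^2/r_0$. Together with $Q\ge0$, this yields $\Delta_u\bar r(x)\le-(n-1)/r_0+O(\delta)$. Equivalently,
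\begin{equation}\label{super}
\Delta_u(\bar r^{\,n})(x)\le O(\delta).
\end{equation}

\subsection{Rigidity}

We use two standard results. Both concern an elliptic second-order operator $\mathcal A$ with smooth coefficients, positive principal part and no zeroth-order term, on a connected manifold.

1) If the manifold is closed, the formal adjoint of $\mathcal A$ annihilates a smooth positive function. This is the stationary density of the diffusion generated by $\mathcal A$ \cite{iw}.

2) Let $\phi$ be continuous. Suppose that at each point, and for each $\delta>0$, some smooth function $\bar\phi$ touches $\phi$ from above and has $\mathcal A\bar\phi\le\delta$ at that point. If $\phi$ attains its minimum, then it is constant. This is Calabi's maximum principle \cite{calabi}.

For functions $\phi$ and $\tilde\phi$ on $X$, define
\[
\mathcal A\phi=e^{2\rho}\Delta_u\phi,\qquad \mathcal A^*\tilde\phi=e^{(2-n)\rho}\Delta_u(e^{n\rho}\tilde\phi).
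\]
Both are again functions on $X$. The measure $u^{-p}d\mathrm{vol}_h$ has degree $m-p=2-n$ under $V$. Apply Green's identity to $\phi$ and $e^{n\rho}\tilde\phi$ on the region $0\le\rho\le1$. The flux has degree zero, so the two boundary terms cancel. Thus $\mathcal A^*$ is the adjoint of $\mathcal A$ for a smooth positive measure on $X$. By result 1 there is a smooth $\Psi>0$ on $\Sigma$ with
\[
V\Psi=n\Psi,\qquad \Delta_u\Psi=0 .
\]

The ratio $r^n/\Psi$ is $V$-invariant, so it attains its minimum. The functions $\bar r^{\,n}/\Psi$ touch it from above, and
\[
(\Delta_u+2\nabla\ln\Psi\cdot\nabla)\,(\bar r^{\,n}/\Psi)=\Psi^{-1}\Delta_u(\bar r^{\,n}).
\]
By \eqref{super} and result 2, the ratio is constant. Hence $r$ is smooth, $|\nabla r|=1$, and $\Delta_ur=-(n-1)/r$.

Since $\bar r-r$ has a minimum at $x$, we have $\nabla r=T$ and $\Delta_ur\le\Delta_u\bar r$ there. Letting $\delta\to0$ in \eqref{key} shows that both inequalities used in deriving \eqref{super} are equalities. So $u$ is proportional to $r$ along each gradient line of $r$, and
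\begin{equation}\label{sat}
Q(\nabla r,\nabla r)=0 .
\end{equation}
It follows that $\Ric_h(\nabla r,\nabla r)=0$ and $\Delta r=(m-1)/r$. Bochner's formula then gives
\[
0=|\nabla\nabla r|^2+\nabla r\cdot\nabla\Delta r=|\nabla\nabla r|^2-\frac{m-1}{r^2}.
\]
The Hessian of $r$ annihilates $\nabla r$ and has trace $(m-1)/r$. The only such tensor with this norm is $(h-dr^2)/r$.

Thus $W=r\nabla r$ obeys $\nabla W=\mathrm{Id}$ and $Wu=u$. Its flow identifies $\Sigma$ with a cone over $\{r=1\}\simeq X$. We have $h=dr^2+r^2h_X$ and $u=re^{-A}$, where $h_X$ and $A$ live on $X$. So the metric is
\begin{equation}\label{warped}
g=e^{2A}\left[\frac{dr^2+d\vec y^{\,2}-2\,ds\,(d\zeta+a)-F\,ds^2}{r^2}+h_X\right],\qquad V=W+Y,\qquad W=r\pa_r .
\end{equation}
The field $Y=V-W$ preserves $h$, $r$ and $u$. It is therefore a Killing vector of $h_X$ that preserves $A$.

\subsection{The Twist Is the Only Mechanism}

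To finish the proof of (C) we show that {\it the metric \eqref{warped} is fake if and only if}
\begin{equation}\label{Ycond}
\cL_Yf=0,\qquad YF=0 .
\end{equation}

First assume \eqref{Ycond}. Then $WF=-2F$ and $\cL_Wf=0$, so the one-form
\[
\iota_Wf=-\cL_Ya-d\big(a(W)\big)
\]
is closed. Hence $\cL_Ya$ is closed. Transport any loop in $X$ along $Y$. The integral of $a$ around the loop changes at a constant rate, equal to the period of $\cL_Ya$. It also stays bounded, because the loop keeps its length. So all periods vanish, and $\iota_Wf=dB$ for a function $B$ with $WB=0$.

Now put $e=\lambda W$ in \eqref{nec}. By \eqref{sat} the inequality is linear in the real number $\lambda$, so $J(W)=0$. Since $\nabla W$ is symmetric, $J(W)=-\Delta_uB$. The function $B$ attains its maximum, so it is constant. Thus $\iota_Wf=0$, and the metric is fake by section \ref{sec:crit} with $V'=W$.

Conversely, assume that the metric is fake. Both $Y'=V'-W$ and $U$ are Killing vectors of $h$ that preserve $u$. Such vectors are tangent to the compact level sets of $u$. Their flows are therefore complete and fix $o$, so they preserve $r$ and commute with $W$. They thus belong to the Lie algebra of the compact isometry group of $X$, on which $\mathrm{ad}\,Y'$ has imaginary eigenvalues. The relation $[Y',U]=2U$ then gives $U=0$.

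By \eqref{crit0} the Killing vector $Y'$ is a gradient, so it is parallel. Then $0=[W,Y']=-Y'$, and $V'=W$. Equations \eqref{critV} and \eqref{crit0} now give $WF=-2F$ and $\cL_Wf=0$. Comparing with \eqref{homog}, we obtain \eqref{Ycond}. This proves (C).

In particular, the NEC forbids genuine aging whenever $(h_X,A)$ has no continuous symmetry. The metric \eqref{spiralage} has $Y=\kappa\pa_\theta$.

\subsection{Comments on the Relativistic Case}

For $a=F=0$, equation \eqref{general} is the general metric on $\mathbb R^{1,n-1}\times\mathbb R\times X$ with Poincar\'e and scale invariance, including mixed radial-internal components. The derivation of \eqref{warped} needs only $n\ge2$. {\it Hence every such metric that obeys the NEC, with $X$ closed and of any dimension, is a warped product of $AdS_{n+1}$ with $X$.}

For smooth source-free solutions of type II or eleven-dimensional supergravity, the fluxes can then be treated along the lines of Ref.~\cite{nak3}. Let $\pa_0$ be the Minkowski time translation and $k=\pa_0+\pa_r$. By \eqref{sat}, $\Ric(k,k)=0$. The Einstein equation expresses this as a positive combination of the non-negative terms $|\iota_k\mathcal F|^2=|\iota_k{*\mathcal F}|^2$. Here $\mathcal F$ runs over the field strengths and the dilaton gradient. So each term vanishes, and the dilaton is independent of $r$.

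Poincar\'e invariance splits each field strength, and each dual field strength, as $\omega+\mathrm{vol}_n\wedge\tilde\omega$, with $\omega$ and $\tilde\omega$ forms on $\Sigma$. The two parts make separate non-negative contributions, so $\iota_W\omega=0$. The Bianchi identities and field equations express each $d\omega$ as a sum of wedge products of such forms $\omega$. Hence $\cL_W\omega=0$, and every $\omega$ is pulled back from $X$. The parts $\mathrm{vol}_n\wedge\tilde\omega$ are the Hodge duals of these forms, up to dilaton factors. So all the field strengths are $AdS$ invariant. This establishes the supergravity statement of Ref.~\cite{nak3} without its gauge condition.

\section{Conclusion: Aging vs.\ Schr\"odinger Symmetry}

The hidden time translation found in Refs.~\cite{jlmp,mvw} is forced by the dimension of the bulk, and changing the realization of the boosts does not remove it. One extra dimension is both necessary and sufficient for a genuine aging metric. That dimension can be a circle, and the NEC can hold. The resulting correlators show the cross-ratio dependence allowed by the aging algebra.

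Section 7 also explains why the non-relativistic problem differs from the relativistic one. On a compact internal space the NEC fixes the underlying Poincar\'e invariant metric to be warped $AdS$. On the null deformation $F$ it imposes only an inequality, which leaves room for a spiral.

These results have the following limits. Statement (A) concerns real Lorentzian metrics, and says nothing about complex metrics or about symmetry breaking by matter fields alone. Statement (C) assumes a smooth internal space and the action \eqref{gens}. The correlators are those of a probe field, at first order in $\epsilon$. The null dust that supports \eqref{spiralage} is a phenomenological source, while the vacuum solution \eqref{vac} has a non-compact internal space. We have not studied the stability of either solution or identified a dual field theory. It remains open whether supergravity has a genuine aging solution with a smooth compact internal space. By (C), any such solution with the action \eqref{gens} must twist the dilatation by an internal isometry.

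\begin{thebibliography}{99}

\bibitem{gmp} N.~Gray, D.~Minic and M.~Pleimling, ``On non-equilibrium physics and string theory,'' arXiv:1301.6368.

\bibitem{hp} M.~Henkel and M.~Pleimling, {\it Non-Equilibrium Phase Transitions, Vol.~2: Ageing and Dynamical Scaling Far from Equilibrium} (Springer, 2010).

\bibitem{son} D.~T.~Son, ``Toward an AdS/cold atoms correspondence: a geometric realization of the Schr\"odinger symmetry,'' arXiv:0804.3972.

\bibitem{bm} K.~Balasubramanian and J.~McGreevy, ``Gravity duals for non-relativistic CFTs,'' arXiv:0804.4053.

\bibitem{jlmp} J.~I.~Jottar, R.~G.~Leigh, D.~Minic and L.~A.~Pando Zayas, ``Aging and holography,'' JHEP {\bf 1011}, 034 (2010), arXiv:1004.3752.

\bibitem{mvw} D.~Minic, D.~Vaman and C.~Wu, ``On the 3-point functions of aging dynamics and the AdS/CFT correspondence,'' arXiv:1207.0243.

\bibitem{nak1} Y.~Nakayama, ``Gravity dual for Reggeon field theory and non-linear quantum finance,'' arXiv:0906.4112.

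\bibitem{nak2} Y.~Nakayama, ``Universal time-dependent deformations of Schr\"odinger geometry,'' arXiv:1002.0615.

\bibitem{nak3} Y.~Nakayama, ``No forbidden landscape in string/M-theory,'' arXiv:0909.4297.

\bibitem{cf} L.~Chawla and M.~Flory, ``Scale without conformal invariance in bottom-up holography,'' arXiv:2505.09692.

\bibitem{fz} V.~P.~Frolov and A.~Zelnikov, ``Relativistic gyratons in asymptotically AdS spacetime,'' Phys.\ Rev.\ D {\bf 72}, 104005 (2005).

\bibitem{fr} P.~G.~O.~Freund and M.~A.~Rubin, ``Dynamics of dimensional reduction,'' Phys.\ Lett.\ B {\bf 97}, 233 (1980).

\bibitem{lh} R.~G.~Leigh and N.~N.~Hoang, ``Real-time correlators and non-relativistic holography,'' arXiv:0904.4270.

\bibitem{gr} I.~S.~Gradshteyn and I.~M.~Ryzhik, {\it Table of Integrals, Series, and Products} (Academic Press).

\bibitem{wylie} W.~Wylie, ``A warped product version of the Cheeger--Gromoll splitting theorem,'' Trans.\ Amer.\ Math.\ Soc.\ {\bf 369}, 6661 (2017).

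\bibitem{ddmt} G.~B.~De Luca, N.~De Ponti, A.~Mondino and A.~Tomasiello, ``Gravity from thermodynamics: optimal transport and negative effective dimensions,'' arXiv:2212.02511.

\bibitem{eh} J.-H.~Eschenburg and E.~Heintze, ``An elementary proof of the Cheeger--Gromoll splitting theorem,'' Ann.\ Global Anal.\ Geom.\ {\bf 2}, 141 (1984).

\bibitem{iw} N.~Ikeda and S.~Watanabe, {\it Stochastic Differential Equations and Diffusion Processes}, 2nd ed.\ (North-Holland, 1989), Chapter V.

\bibitem{calabi} E.~Calabi, ``An extension of E.~Hopf's maximum principle with an application to Riemannian geometry,'' Duke Math.\ J.\ {\bf 25}, 45 (1958).

\end{thebibliography}

\end{document}
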